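\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\title{A distortion formula for Dirichlet heat kernels of non-local operators with critical killings}
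\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regional fractional Laplacian with a critical killing potential in bounded open sets that satisfy only an interior and an exterior corkscrew condition. We prove a distortion formula of Ahlfors--Warschawski type for its heat kernel. The boundary factor is the half-space power times the exponential of an integral of the density of the set on spheres, with an error that is quadratic in the flatness of the boundary. The coefficient of the integral is computed in closed form and does not depend on the dimension. The formula gives sharp explicit estimates in square-Dini $C^1$ open sets, where the decay need not be a power, and a necessary and sufficient condition for power decay in these sets and in convex $C^1$ sets. In Lipschitz and chord-arc open sets it gives sharp estimates in terms of a single BMO function on the boundary.
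\end{abstract}

\section{Introduction}

Explicit heat kernel estimates for the regional fractional Laplacian with critical killing were obtained by Cho, Kim, Song and Vondra\v{c}ek in \cite{CKSV}. Let $d\ge2$ and $\alpha\in(0,2)$, let $D\subset\R^d$ be a $C^{1,1}$ open set, and put $\delta(x)=\operatorname{dist}(x,D^c)$. Kill the censored $\alpha$-stable process in $D$ at a rate equal to $c\,\delta^{-\alpha}$ up to lower order terms. They proved that, for bounded times, the resulting transition density satisfies
\begin{equation}\label{standard}
q^D(t,x,y)\asymp\Big(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Big)^p\Big(1\wedge\frac{\delta(y)}{t^{1/\alpha}}\Big)^p\,\wt q(t,x,y),
\quad
\wt q(t,x,y):=t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}},
\end{equation}
with an exponent $p$ determined by $c$. The case $p=\alpha/2$ is the killed stable process \cite{CKS1}, and $p=\alpha-1$ is the censored process \cite{CKS2}. Their proof first factorizes $q^D$ into $\wt q$ and two survival probabilities, as was done for the killed stable process in \cite{BGR}. This step works in all fat open sets. Smoothness is needed to estimate the survival probabilities.

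Later work has located the limit of validity of \eqref{standard}. It was extended to a range of $C^{1,\epsilon}$ open sets in \cite{SWW}, and to $C^{1,\rm Dini}$ open sets in \cite{CS1}. For killed stable processes, Cho and Song \cite{CS2} showed that it can fail for every non-Dini modulus $\omega$ of the normal. They bounded the correction to $\delta^{\alpha/2}$ below and above by $\exp(\mp C\int_\delta^1\omega(u)\,du/u)$, with unspecified constants. For the killed stable process in Lipschitz domains, Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} recently proved a Dahlberg-type theorem and $L^2$ estimates for the Green function. To our knowledge, no formula for the correction to $\delta^p$ has been available for any value of $p$.

For the Laplacian such formulas are classical. In the plane they are the distortion theorems of Ahlfors \cite{Ah} and Warschawski \cite{Wa}. Kozlov and Maz'ya \cite{KM} obtained asymptotic formulas with quadratic error for elliptic equations near Lipschitz boundaries with small constant. By the theorems of Dahlberg \cite{Da} and David and Jerison \cite{DJ}, the logarithm of the Poisson kernel is in BMO in Lipschitz and chord-arc domains. In this paper we prove non-local counterparts of these results for the whole range of exponents in \cite{CKSV}.

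We now describe the results. Let $D$ be a bounded open set with interior and exterior corkscrews. It need not be connected or locally a graph. Let $\kappa_D$ be the killing rate of the stable process killed on leaving $D$. We kill at rate $\lambda(p)\kappa_D$, up to lower order terms, where $\lambda$ is the explicit function \eqref{lambda}. In $C^{1,1}$ sets this is the class of potentials of \cite{CKSV}. For $z\in\partial D$ define
\begin{equation}\label{eps}
\eps(z,u):=\frac12-\frac{\mathcal H^{d-1}(D\cap\partial B(z,u))}{\mathcal H^{d-1}(\partial B(z,u))}.
\end{equation}
Our main result, Theorem \ref{t:main}, says that the lifetime $\zeta$ of the process satisfies
\begin{equation}\label{intro}
\PP_x(\zeta>t)=\Big(\frac{\delta(x)}{t^{1/\alpha}}\Big)^p
\exp\bigg(-c_*\int_{\delta(x)}^{t^{1/\alpha}}\eps(z,u)\frac{du}u
+O\Big(1+\int_{\delta(x)}^{t^{1/\alpha}}\beta(z,u)^2\frac{du}u\Big)\bigg)
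\end{equation}
when $\delta(x)\le t^{1/\alpha}$. Here $z$ is a boundary point nearest to $x$, the number $\beta(z,u)\in(0,1]$ measures how far $D$ is from a half-space at scale $u$, and
\begin{equation}\label{cstar}
c_*=\frac{(\lambda(p)-1)\,\Gamma(p-\frac\alpha2)}{\lambda'(p)}\cdot
\frac{\sqrt\pi\,\alpha\,\Gamma(p+\frac12)\,\Gamma(\frac\alpha2)}{\Gamma(p)\,\Gamma(p+\frac{1-\alpha}2)\,\Gamma(\frac{1+\alpha}2)}>0 .
\end{equation}
At $p=\alpha/2$ the first fraction is understood as its limit $1$, so that $c_*=\alpha$ for the killed stable process.

The error in \eqref{intro} is quadratic in $\beta$, and this has three consequences. If the normal has a square-Dini modulus, the error is bounded and we obtain sharp explicit estimates of $q^D$ (Theorem \ref{t:dini}). In these sets, and in convex $C^1$ sets, \eqref{standard} holds if and only if $\int_r^1\eps(z,u)\,du/u$ is bounded (Theorem \ref{t:dini} and Corollary \ref{c:convex}). Finally, if $\partial D$ is Ahlfors regular, for instance Lipschitz, then both integrals in \eqref{intro} are bounded on average over $z$. The heat kernel is then described by one BMO function, and the decay is exactly $\delta^p$ at almost every boundary point (Theorem \ref{t:bmo}).

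The proof does not use barriers. At each scale we flatten the boundary and test the equation for the survival probability against Green potentials of the half-space. One application of this duality gives an approximation by $x_d^p$ with error $O(\beta)$. A second one gives the logarithmic derivative in the scale with error $O(\beta^2)$. The aim of a quadratic error follows \cite{Wa,KM}, and the first step is in the spirit of the Green function estimates of \cite{DLM}. The factorization and the half-space heat kernel estimates are taken from \cite{CKSV,CS1}. We do not know whether the square-Dini condition is optimal, and we do not treat potentials with creation.

\medskip
Organization of the paper: Section \ref{s:2} proves \eqref{intro}. Subsections \ref{ss:setup}--\ref{ss:half} contain the setup and preliminary estimates, Subsection \ref{ss:flat} compares $D$ with a half-space, and Subsections \ref{ss:first} and \ref{ss:second} give the first and second order expansions. The constant $c_*$ is computed in Subsection \ref{ss:const}. Section \ref{s:3} applies the formula to $C^1$, Lipschitz and chord-arc open sets. The appendix proves the properties of the half-space Green function that we use.

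\medskip
Notation: We put $n=d-1$ and write $x=(\wt x,x_d)$, $\HH=\{x_d>0\}$ and $B_R=B(0,R)$. The corresponding ball in $\R^n$ is $B'_R$. Sums over $R$ run over dyadic $R\in\{1,2,4,\dots\}$. Constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, may depend on the fixed data of Subsection \ref{ss:setup}, but not on points or scales. Functions on an open set are extended by zero.

\section{The distortion formula in fat open sets}\label{s:2}

\subsection{Setup}\label{ss:setup}

Let $J(x,y)=\mathcal A|x-y|^{-d-\alpha}$ be the jump kernel of $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$. For an open set $U$ put $\kappa_U(x)=\int_{U^c}J(x,y)\,dy$. Then
\[
\kappa_\HH(x)=\kappa_0x_d^{-\alpha},\qquad
\kappa_0=\frac{\mathcal A\,\pi^{n/2}\,\Gamma(\frac{1+\alpha}2)}{\alpha\,\Gamma(\frac{d+\alpha}2)} .
\]
For $-1<q<\alpha$ define
\begin{equation}\label{lambda}
\lambda(q)=\alpha\int_0^1\frac{(u^q-1)(1-u^{\alpha-q-1})}{(1-u)^{1+\alpha}}\,du .
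\end{equation}
By \cite[(5.4)]{BBC} and \cite[Subsection 3.1]{CKSV},
\begin{equation}\label{power}
\Delta^{\alpha/2}(x_d^q\one_\HH)=(\lambda(q)-1)\,\kappa_\HH\,x_d^q\quad\text{in }\HH .
\end{equation}
Moreover $\lambda(0)=\lambda(\alpha-1)=0$, $\lambda(\alpha/2)=1$, and $\lambda'>0$ on $(\frac{\alpha-1}2,\alpha)$. Fix $p\in[\alpha-1,\alpha)\cap(0,\alpha)$ and write $\lambda=\lambda(p)$. Thus $\lambda\ge0$, and $\lambda>0$ if $\alpha\le1$. The following assumptions are in force throughout.

\smallskip\noindent
{\bf Assumption C}: $D$ is a bounded open set. There is $c_0>0$ such that, for $z\in\partial D$ and $0<r\le\operatorname{diam}D$, each of $B(z,r)\cap D$ and $B(z,r)\setminus\overline D$ contains a ball of radius $c_0r$.

\smallskip\noindent
{\bf Assumption K}: $\kappa\ge0$ is a Borel function on $D$, and $|\kappa-\lambda\kappa_D|\le C_0\delta^{-\eta}$ for some $C_0\ge0$ and $\eta\in[0,\alpha)$.

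\smallskip
By scaling we assume $\operatorname{diam}D=1$ in the proofs. The set $\overline D$ is a $d$-set and $|\partial D|=0$. So the reflected $\alpha$-stable process on $\overline D$ has a density comparable to $\wt q$ for bounded times \cite{CK}. Let $Y$ be this process killed on leaving $D$ and, in addition, at rate $\kappa$. Let $q^D$ be the density of $Y$, let $\zeta$ be its lifetime, and put $S_t(x)=\PP_x(\zeta>t)$. Since $D$ is fat and $\kappa\le C\delta^{-\alpha}$, the factorization theorem \cite[Theorem 2.22]{CKSV} applies in the form given in \cite[Theorem 4.5(i) and Lemma 3.2]{CS1}. For every $T,A>0$ and $t\le T$,
\begin{equation}\label{fact}
q^D(t,x,y)\asymp S_t(x)S_t(y)\,\wt q(t,x,y),
\qquad S_t(x)\asymp1\ \text{ if } t^{1/\alpha}\le A\delta(x).
\end{equation}

We measure flatness by trapping $\partial D$ between two Lipschitz graphs. Fix a small $\gamma>0$; how small is specified in \eqref{gamma}. For functions $\psi$ and $\theta\ge0$ on $\R^n$ put
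\[
\NN(R)=\frac1{R^n}\int_{B'_R}\Big(\frac{\psi^2}{R^2}+\frac{\theta^\gamma}{R^\gamma}\Big)
+\frac1{R^{n+\gamma}}\iint_{B'_R\times B'_R}\frac{|\psi(u)-\psi(v)|^2}{|u-v|^{n+2-\gamma}}\,du\,dv .
\]

\begin{definition}\label{d:beta}
Let $z\in\partial D$ and $r>0$. A number $N\ge1$ is \emph{admissible} if there are an orthogonal map $O$ and $1$-Lipschitz functions $\psi$ and $\theta\ge0$ such that $D'=r^{-1}O(D-z)$ satisfies
\begin{equation}\label{sandwich}
\{x_d>\psi(\wt x)\}\cap B_N\subset D'\cap B_N\subset\{x_d>\psi(\wt x)-\theta(\wt x)\},
\end{equation}
and $\NN(R)\le(R/N)^{2\gamma}$ for all real $R\in[1,N]$. Let $\beta(z,r)$ be the infimum of $N^{-\gamma}$ over admissible $N$, and let $\beta(z,r)=1$ if there is none.
\end{definition}

By the Arzel\`a--Ascoli theorem and Fatou's lemma, $\beta$ is lower semicontinuous. If \eqref{sandwich} holds with some $N_0\ge1$ in place of $N$, then the definition gives
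\begin{equation}\label{criterion}
\beta(z,r)^2\le CN_0^{-2\gamma}+C\sum_{R\le2N_0}R^{-2\gamma}\NN(R).
\end{equation}

\subsection{Preliminaries}

Write $\dd u(x,y)=u(x)-u(y)$ and $\|u\|_*^2=\iint(\dd u)^2J$. Double integrals are over $\R^d\times\R^d$ unless indicated. If $u$ is supported in a ball of radius $R$ and $|\varphi|+R|\nabla\varphi|\le C$, then
\begin{equation}\label{elem}
\|u\|_2\le CR^{\alpha/2}\|u\|_*,\qquad\|\varphi u\|_*\le C\|u\|_* .
\end{equation}
For an open set $U$, let $\FF_U$ be the closure in $H^{\alpha/2}(\R^d)$ of the Lipschitz functions with compact support in $U$. Let $w_U=1$ on $U\times U$ and $w_U=\lambda$ elsewhere, and put
\[
\QQ_U(u,v)=\frac12\iint\dd u\,\dd v\,w_UJ .
\]
For functions vanishing off $U$, this is the regional form plus $\lambda\int\kappa_Uuv$. We have
\begin{equation}\label{hardy}
\int_Du^2\delta^{-\alpha}\le C\QQ_D(u,u),\qquad\QQ_D(u,u)\asymp\|u\|_*^2,\qquad u\in\FF_D .
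\end{equation}
If $\lambda>0$, this holds because $\kappa_D\asymp\delta^{-\alpha}$. If $\lambda=0$, then $\alpha>1$. Joining the two corkscrew balls by parallel segments shows that $\partial D$ has lower Assouad dimension at least $d-1>d-\alpha$. The Hardy inequality for bounded fat sets under this condition is \cite[Corollary 3]{DV}, and the second assertion follows from it.

Consequently the Dirichlet form of $Y$ is $\QQ_D(u,v)+\int(\kappa-\lambda\kappa_D)uv$ with domain $\FF_D$; see \cite[Section 2]{BBC} and \cite[Section 6.1]{FOT}. For bounded Lipschitz $\varphi$ and $u\in\FF_D$, expanding the squares gives
\begin{equation}\label{ims}
\QQ_D(\varphi u,\varphi u)=\QQ_D(u,\varphi^2u)+\frac12\iint(\dd\varphi)^2u(x)u(y)J .
\end{equation}

Define $h=\int_1^2S_t\,dt$ and $h^*(z,r)=\sup_{B(z,r)}h$.

\begin{lemma}\label{l:h}
There is $\epsilon_0>0$ such that the following hold for $z\in\partial D$ and $0<r\le1$.

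(i) $h(x)\asymp S_{r^\alpha}(x)\,h^*(z,r)$ for $x\in D\cap B(z,r)$.

(ii) $h^*(z,R)\le C(R/r)^{\alpha-\epsilon_0}h^*(z,r)$ for all $R\ge r$.

(iii) $h\in\FF_D$, and $\QQ_D(h,\phi)=\int Vh\phi$ for $\phi\in\FF_D$, where $|V|\le C\delta^{-\eta}$.

(iv) If $\varphi$ is supported in $B(z,Cr)$ and $|\varphi|+r|\nabla\varphi|\le C$, then $\|\varphi h\|_*^2\le Cr^{d-\alpha}h^*(z,r)^2$.
\end{lemma}

\begin{proof}
Integrating \eqref{fact} over an interior ball of radius comparable to $t^{1/\alpha}$ near $x$ gives $S_{2t}\asymp S_t$. Hence $h\asymp S_1\asymp S_3$, and $\int q^D(t,\cdot,y)h(y)\,dy\asymp h$ for $t\le1$. With $t=r^\alpha$ and $x\in D\cap B(z,r)$, \eqref{fact} yields
\[
h(x)\asymp S_t(x)\int_DS_t(y)h(y)\,\wt q(t,z,y)\,dy .
\]
Taking the supremum over $x$ shows that the integral is comparable to $h^*(z,r)$. This proves (i).

Restrict that integral to the middle halves of the interior corkscrew balls at the scales $2^jr\le1$. These balls have bounded overlap. By (i) and \eqref{fact} we get
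\[
r^{-\alpha}h^*(z,r)\ge c\,A(r),\qquad A(r):=\sum_{j\ge0,\ 2^jr\le1}(2^jr)^{-\alpha}h^*(z,2^jr).
\]
Thus $A(2r)\le(1-c)A(r)$. Since $h\le1$ and $h^*(z,1/2)\asymp1$, (ii) follows.

The generator of $Y$ maps $h$ to $S_2-S_1$, and $0\le S_1-S_2\le Ch$. This gives (iii). For (iv), use \eqref{ims}. The double integral is at most $Cr^{d-\alpha}h^*(z,r)^2$ by (ii). The term $\int V\varphi^2h^2$ is handled by \eqref{hardy} and the bound $|V|\le\epsilon\delta^{-\alpha}+C_\epsilon$.
\end{proof}

In particular, $h(x)\asymp h^*(z,r)$ whenever $|x-z|\le Cr$ and $\delta(x)\ge r/C$.

\subsection{The half-space}\label{ss:half}

Put
\[
g=x_d^p\one_\HH,\qquad\nu=d+2p-\alpha,\qquad\LL=\Delta^{\alpha/2}+(1-\lambda)\kappa_\HH .
\]
The operator $\LL$, acting on functions that vanish off $\HH$, is the generator of $\QQ_\HH$, and $\LL g=0$ by \eqref{power}. Let $P_t$ be its semigroup and $G$ its Green function. By \cite[Theorem 3.2]{CKSV} and scaling, the density $q^\HH$ of $P_t$ satisfies \eqref{standard}, with $\delta(x)=x_d$, for all $t>0$. Put $\GG(x,y)=G(x,y)/(g(x)g(y))$. The next lemma is proved in the appendix.

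\begin{lemma}\label{l:green}
There is $a_0\in(0,\alpha-p)$ such that the following hold.

(i) $G(x,y)\le C|x-y|^{\alpha-d}$ and $\GG(x,y)\le C|x-y|^{-\nu}$.

(ii) $|\GG(x,y)-\GG(x',y)|\le C|y|^{-\nu-a_0}$ for $x,x'\in B_3\cap\HH$ and $y\in\HH\setminus B_6$.

(iii) If $|f|\le\one_{B_3}$, then $|Gf|\le Cg\,(1+|x|)^{-\nu}$. If also $\int fg=0$, then $|Gf|\le Cg\,(1+|x|)^{-\nu-a_0}$.

(iv) As $y\to0$, $\GG(x,y)\to C_\HH|x|^{-\nu}$, where
\[
C_\HH=\frac{\Gamma(\nu/2)}{\lambda'(p)\,\kappa_0\,\pi^{n/2}\,\Gamma(p+\frac{1-\alpha}2)} .
\]
\end{lemma}

Choose $p_1$ and $s$ with
\[
\tfrac12(\alpha-1)_+<p_1<p\wedge\tfrac\alpha2,\qquad\tfrac\alpha2<s<\min\{\alpha,1,p_1+\tfrac12\}.
\]
The number $\gamma$ in Definition \ref{d:beta} may be any number with
\begin{equation}\label{gamma}
0<\gamma\le\min\{s-\alpha/2,\ a_0/5,\ (\alpha-\eta)/2\}.
\end{equation}

Fix a smooth radial function $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$. Put $\chi_R=\chi(\cdot/R)$, $\pi_1=\chi$, and $\pi_R=\chi_R-\chi_{R/2}$ for dyadic $R\ge2$. Define
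\[
e_R(\phi)=R^{-\nu/2}\|\pi_R\phi\|_* .
\]
For $u$ vanishing off $\HH$, let $[u]_R$ be the least $A$ such that
\[
|\pi_Ru(x)|\le Ax_d^p,\qquad|\dd(\pi_Ru)(x,y)|\le Ax_d^{p-s}|x-y|^s
\qquad\text{for }x\in\HH,\ |x-y|\le x_d/4 .
\]
Clearly $[g]_R\le C$.

Suppose that $v$ is supported in $\overline B_2$ and obeys these two bounds with $A=1$. Treating the cases $|x-y|\le|x_d|/4$ and $|x-y|>|x_d|/4$ separately, we find, for all $x$ and $y$,
\begin{equation}\label{pointwise}
|\dd v(x,y)|\le C|x-y|^{p_1}\Big(1\wedge\frac{|x-y|}{|x_d|}\Big)^{s-p_1},
\qquad\int(\dd v)^2J\,dy\le C|x_d|^{2p_1-\alpha}.
\end{equation}
Since $2p_1-\alpha>-1$, scaling gives $e_R(u)\le C[u]_R$. Translating upwards and mollifying shows that $\pi_Ru\in\FF_\HH$ when $[u]_R<\infty$.

\begin{lemma}\label{l:reg}
Let $0\le a<\alpha-p$. Suppose that $u$ vanishes off $\HH$, that $-\LL u=f$ as distributions in $\HH$, and that
\begin{equation}\label{testbound}
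|u(x)|+x_d^\alpha|f(x)|\le Cx_d^p(1+|x|)^{-\nu-a},\qquad x\in\HH .
\end{equation}
Then $|\dd u(x,y)|\le Cx_d^{p-s}|x-y|^s(1+|x|)^{-\nu-a}$ for $|x-y|\le x_d/4$. In particular, $[u]_R\le CR^{-\nu-a}$.
\end{lemma}

\begin{proof}
Since $s<\alpha\wedge1$, the interior estimate \cite[Corollary 2.5]{RS} gives
\[
x_d^s\,[u]_{C^s(B(x,x_d/4))}\le C\sup_{B(x,x_d/2)}\big(|u|+x_d^\alpha|\Delta^{\alpha/2}u|\big)
+Cx_d^\alpha\int\frac{|u(y)|\,dy}{(x_d+|x-y|)^{d+\alpha}} .
\]
Put $\varrho=1+|x|$. The supremum is at most $Cx_d^p\varrho^{-\nu-a}$. The part of the last term with $1+|y|\ge\varrho/4$ has the same bound, because $p<\alpha$. Since $d+p-\nu=\alpha-p>a$, the remaining part is at most $Cx_d^\alpha\varrho^{-d-\alpha}\varrho^{d+p-\nu-a}\le Cx_d^p\varrho^{-\nu-a}$.
\end{proof}

We call $u$ an \emph{$a$-test function} if it is in the $L^2$-domain of $\LL$ and \eqref{testbound} holds with $f=-\LL u$. If $|f|\le C\one_{B_3}$ and $\int fg=0$, then $Gf$ is an $a_0$-test function. Indeed, $Gf\in L^2$ by Lemma \ref{l:green}(iii), since $d+2p\ge2\alpha$.

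\subsection{Flattening the boundary}\label{ss:flat}

Fix $z\in\partial D$ and $r\le1$ for which $\beta(z,r)$ is less than a small constant. Take an admissible $N$ with $N^{-\gamma}\le2\beta(z,r)$ and the corresponding $O,\psi,\theta,D'$. Let $L$ be dyadic with $N/200<L\le N/100$, and put
\[
b=L^{-\gamma}\le C\beta(z,r),\qquad b_R=(R/L)^\gamma,\qquad
\Phi(x)=x+\psi(\wt x)e_d,\qquad\wt D=\Phi^{-1}(D').
\]
The map $\Phi$ preserves volume and is $2$-bi-Lipschitz. We have:
\begin{itemize}
\item[(F1)] $L\ge8$, $rL\le1$, and $|\psi(0)|,\theta(0)\le1/100$;
\item[(F2)] $\HH\cap B_{30L}\subset\wt D\cap B_{30L}\subset\{x_d>-\theta(\wt x)\}$;
\item[(F3)] $\NN(R)\le Cb_R^2$ for all $R\ge1$.
\end{itemize}
The bounds at $0$ follow from the smallness of $\NN(1)$ and the Lipschitz condition. The bound $rL\le1$ holds because $(N/2)e_d\in D'$. For $R>N$, (F3) follows from the Lipschitz condition.

Only (F1)--(F3) are used below. For dyadic $R\le L/8$ they remain true if we replace $r,L,\psi,\theta$ by $Rr$, $L/R$, $\psi(R\,\cdot)/R$, $\theta(R\,\cdot)/R$. An estimate proved at scale $1$ can therefore be applied at scale $R$, with $b_R$ in place of $b$.

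Put $\wt J(x,y)=J(\Phi x,\Phi y)$ and define
\[
\wt\QQ(u,v)=\frac12\iint\dd u\,\dd v\,w_{\wt D}\wt J,\qquad
\QQ'_\psi(u,v)=\frac12\iint\dd u\,\dd v\,w_\HH\,(\psi(\wt x)-\psi(\wt y))\,\partial_{x_d}J .
\]
The form $\wt\QQ$ is the pull-back of $\QQ_{D'}$, so it satisfies the analogues of \eqref{hardy} and \eqref{ims}. Let
\[
Z=\{|x_d|\le2\theta(\wt x)\}\cup B_{10L}^c,\qquad
m=\frac{|\psi(\wt x)-\psi(\wt y)|}{|x-y|},\qquad\mu=m+\one_Z(x)+\one_Z(y).
\]
Off $Z$, the sets $\wt D$ and $\HH$ agree. By Taylor's formula, $|\wt J-J|\le CmJ$ and
\[
|\wt J-J-(\psi(\wt x)-\psi(\wt y))\partial_{x_d}J|\le Cm^2J .
\]
Hence, for $u$ and $v$ vanishing off $\HH\cap B_{4L}$,
\begin{equation}\label{taylor2}
|\wt\QQ(u,v)-\QQ_\HH(u,v)-\QQ'_\psi(u,v)|\le C\iint|\dd u||\dd v|\,\mu^2J .
\end{equation}

Let $\FF$ be the set of $\phi\in\FF_{\wt D}$ supported in $B_{4L}$. To map $\FF$ into $\FF_\HH$, put $\xi(x)=\xi_0\big(x_d/(|x_d|+\theta(\wt x))\big)$ on $\HH$. Here $\xi_0$ is Lipschitz and non-decreasing, with $\xi_0=0$ on $[0,1/2]$ and $\xi_0=1$ on $[2/3,1]$. Then $\xi=\one_\HH$ off $Z$, and
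\[
\int(\dd\xi)^2J\,dy\le C(|x_d|+\theta(\wt x))^{-\alpha}\le C\operatorname{dist}(x,\wt D^c)^{-\alpha},
\qquad x\in\wt D\cap B_{5L},
\]
where the second inequality uses (F2). Multiplication by $\xi$ maps Lipschitz functions with compact support in $\wt D\cap B_{5L}$ to Lipschitz functions with compact support in $\HH$. By \eqref{hardy} and density,
\begin{equation}\label{xi}
\xi\phi\in\FF_\HH,\qquad\|\xi\phi\|_*\le C\|\phi\|_*,\qquad e_R(\xi\phi)\le Ce_R(\phi),\qquad\phi\in\FF .
\end{equation}
Since $\xi\phi=\phi$ off $Z$, for $u$ as in \eqref{taylor2} we have
\begin{equation}\label{taylor1}
|\wt\QQ(u,\phi)-\QQ_\HH(u,\xi\phi)|\le C\iint|\dd u|\,(|\dd\phi|+|\dd(\xi\phi)|)\,\mu J .
\end{equation}

The next lemma bounds the right-hand sides of \eqref{taylor2} and \eqref{taylor1}.

\begin{lemma}\label{l:bilinear}
Let $R_1,R_2$ be dyadic and $R=R_1\vee R_2$. For $j=0,1$,
\[
\iint|\dd(\pi_{R_1}u)|\,|\dd(\pi_{R_2}\phi)|\,\mu^jJ\le C\,\frac{(R_1R_2)^{d+p}}{R^{d+\alpha}}\,b_R^j\,[u]_{R_1}\,e_{R_2}(\phi).
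\]
The same holds for $j=2$ with $[\phi]_{R_2}$ in place of $e_{R_2}(\phi)$.
\end{lemma}

\begin{proof}
Put $\mu_0(x)=|\psi(\wt x)|/(1+|x|)+\one_Z(x)$. Summing (F3) over dyadic annuli, and using $\theta\le C\varrho^{1-\gamma}\theta^\gamma$ on $B'_\varrho$, we obtain
\begin{equation}\label{mu0}
\int_{B_\varrho}\mu_0^2\le C\varrho^db_\varrho^2,\qquad\varrho\ge1 .
\end{equation}
If $|x-y|\ge c(1+|x|+|y|)$, then $\mu\le C(\mu_0(x)+\mu_0(y))$.

Suppose that $R\ge8(R_1\wedge R_2)$. The two supports are then at distance at least $R/4$, so the integral is at most
\[
CR^{-d-\alpha}\iint|\pi_{R_1}u(x)|\,|\pi_{R_2}\phi(y)|\,(\mu_0(x)+\mu_0(y))^j\,dx\,dy .
\]
We have $|\pi_{R_1}u|\le CR_1^p[u]_{R_1}$, and $\|\pi_{R_2}\phi\|_2\le CR_2^{d/2+p}e_{R_2}(\phi)$ by \eqref{elem}. For $j=0,1$ the claim follows from \eqref{mu0} and the Cauchy--Schwarz inequality. For $j=2$, use the uniform bounds on both functions.

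Now suppose that $R<8(R_1\wedge R_2)$. By the Cauchy--Schwarz inequality it suffices to prove
\[
\iint(\dd(\pi_{R_1}u))^2\mu^2J\le CR_1^\nu b_{R_1}^2[u]_{R_1}^2 .
\]
If $R_1\ge L$, this follows from $\mu\le3$. Otherwise rescale to $R_1=1$, and let $v$ be the resulting function, normalized as in \eqref{pointwise}. By symmetry, the pairs outside $B_4\times B_4$ contribute at most
\[
C\int_{B_2}\int_{B_4^c}\frac{\mu_0(x)^2+\mu_0(y)^2}{|y|^{d+\alpha}}\,dy\,dx\le Cb^2,
\]
by \eqref{mu0} and $2\gamma<\alpha$. On $B_4\times B_4$, by \eqref{pointwise}, the terms with $\one_Z$ contribute at most
\[
C\int_{Z\cap B_4}|x_d|^{2p_1-\alpha}dx\le C\int_{B'_4}\theta^{2p_1+1-\alpha}\le C\int_{B_4'}\theta^\gamma\le Cb^2 .
\]
For the term with $m$, use $(\dd v)^2\le C|x-y|^{2s}|x_d|^{2p_1-2s}$ and integrate first in $y_d$ and then in $x_d$. Since $2s-2p_1<1$ and $\gamma\le2s-\alpha$, the result is at most
\[
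C\iint_{B_4'\times B_4'}\frac{|\psi(\wt x)-\psi(\wt y)|^2}{|\wt x-\wt y|^{n+2-(2s-\alpha)}}\le C\NN(4)\le Cb^2 .\qedhere
\]
\end{proof}

Let $2\gamma<a<\alpha-p$ and let $u$ be an $a$-test function. Let $u'$ and $g'$ be any partial sums of the series $\sum\pi_Ru$ and $\sum\pi_Rg$. For $j\le2$,
\[
\sum_{R_1}R_1^{-\nu-a}(R_1R_2)^{d+p}(R_1\vee R_2)^{j\gamma-d-\alpha}\le CR_2^{j\gamma-a}.
\]
Hence Lemmas \ref{l:reg} and \ref{l:bilinear} give
\begin{align}
\iint|\dd u'||\dd\phi|\,\mu J&\le C\sum_RR^{-a}b_R\,e_R(\phi),\label{sum1}\\
\iint|\dd u'||\dd g'|\,\mu^jJ&\le Cb^j,\qquad j=0,1,2.\label{sum2}
\end{align}
If $u'$, or $g'$ in \eqref{sum2}, contains only terms with $R\ge L/2$, then the same bounds hold with $\mu$ replaced by $1$. Indeed, $b_{R_1\vee R_2}\ge c$ for every pair that occurs.

\subsection{First order approximation}\label{ss:first}

Define
\[
\wt h(x)=\frac{h(z+rO^{-1}\Phi x)}{h^*(z,r)},\qquad\wh h=\chi_L\wt h,\qquad\wh g=\chi_Lg,\qquad
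v_R=\frac{h^*(z,Rr)}{R^p\,h^*(z,r)} .
\]
Both $\wh h$ and $\wh g$ belong to $\FF$. By Lemma \ref{l:h},
\begin{equation}\label{rough}
\wt h\le CR^pv_R\ \text{ on }B_R,\qquad e_R(\wh h)\le Cv_R,\qquad
v_{R'}\le C(R'/R)^{\alpha-p-\epsilon_0}v_R
\end{equation}
for $1\le R\le2L$ and $R'\ge R$. Also $e_R(\wh h)=0$ for $R>2L$.

If $\phi\in\FF$ is supported in $\overline B_{2R}$ and $R\le L/4$, then
\begin{equation}\label{equation}
|\wt\QQ(\wh h,\phi)|\le CR^{\nu/2}\big(b_R^2v_R+(R/L)^{\alpha-p}v_L\big)\|\phi\|_* .
\end{equation}
To see this, note that Lemma \ref{l:h}(iii), (iv) and \eqref{hardy} give
\[
|\wt\QQ(\wt h,\phi)|\le C(rR)^{\alpha-\eta}\|\chi_{2R}\wt h\|_*\|\phi\|_*\le C(rR)^{\alpha-\eta}R^{\nu/2}v_R\|\phi\|_* ,
\]
and $(rR)^{\alpha-\eta}\le b_R^2$ by (F1) and \eqref{gamma}. The function $\wt h-\wh h$ vanishes on $B_L$. By Lemma \ref{l:h}(ii) it contributes at most $CL^{p-\alpha}v_L\|\phi\|_1$, and $\|\phi\|_1\le CR^{(d+\alpha)/2}\|\phi\|_*$.

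\begin{lemma}\label{l:dual}
Let $2\gamma<a<\alpha-p$, let $u$ be an $a$-test function, and put $f=-\LL u$ and $u'=\chi_{L/4}u$. For $\phi\in\FF$,
\begin{equation}\label{dual}
\Big|\int f\xi\phi-\wt\QQ(u',\phi)\Big|\le C\sum_RR^{-a}b_R\,e_R(\phi),
\qquad|\wt\QQ(u',\wh h)|\le C\sum_{R\le L}R^{-a}b_R^2v_R .
\end{equation}
In particular,
\begin{equation}\label{dualh}
\Big|\int f\xi\wh h\Big|\le C\sum_{R\le2L}R^{-a}b_Rv_R .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{xi}, $\int f\xi\phi=\QQ_\HH(u',\xi\phi)+\QQ_\HH(u-u',\xi\phi)$. Apply \eqref{taylor1} and \eqref{sum1} to the first term, and the observation after \eqref{sum2} to the second. This gives the first inequality.

For the second, sum \eqref{equation} over the functions $\pi_Ru$ with $R\le L/4$. Here $\|\pi_Ru\|_*\le CR^{-\nu/2-a}$, and $\sum_{R\le L}R^{-a}(R/L)^{\alpha-p}\le CL^{-a}$. Finally, \eqref{dualh} follows from \eqref{dual} and \eqref{rough}.
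\end{proof}

We first apply \eqref{dualh} to averages of the half-space semigroup.

\begin{lemma}\label{l:growth}
$v_R\asymp1$ for $1\le R\le2L$.
\end{lemma}

\begin{proof}
Put $f_R=R^{-\alpha}\int_{R^\alpha}^{2R^\alpha}P_t\one_{B_1\cap\HH}\,dt$ and $I_R=\int f_R\,\xi\wh h$. By the half-space heat kernel estimate,
\[
f_R(x)\asymp R^{-d-p}(1\wedge x_d/R)^p(1+|x|/R)^{-d-\alpha}.
\]
For $R\le L$, on the ball $B(Re_d/2,R/16)$ we have $\xi=1$ and $\wh h\asymp R^pv_R$. Together with \eqref{rough}, this gives $I_R\asymp v_R$.

Let $\vartheta(t)$ be the primitive, vanishing at $0$, of
\[
R^{-\alpha}\one_{[R^\alpha,2R^\alpha]}-(2R)^{-\alpha}\one_{[(2R)^\alpha,2(2R)^\alpha]} .
\]
Then $u=\int\vartheta(t)P_t\one_{B_1\cap\HH}\,dt$ satisfies $-\LL u=f_R-f_{2R}$. The function $R^{d+p-\alpha}u(R\,\cdot)$ and its image under $\LL$ are both bounded by $C(1\wedge x_d)^p(1+|x|)^{-d-\alpha}$. It is therefore an $a$-test function for every $a<\alpha-p$.

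Take $a=a_0\vee(\alpha-p-\epsilon_0/2)$ and apply \eqref{dualh} at scale $R\le L/8$. By \eqref{rough},
\[
|I_R-I_{2R}|\le C\sum_{R\le R'\le2L}(R/R')^ab_{R'}v_{R'}
\le Cv_R\sum_{R\le R'\le2L}(R/R')^{\epsilon_0/2}b_{R'}\le C(R/L)^{\epsilon_1}I_R
\]
for some $\epsilon_1>0$. Since $I_{2R}\asymp I_R$, we get $|\log(I_{2R}/I_R)|\le C(R/L)^{\epsilon_1}$. Sum over $R$ and use $v_1=1$.
\end{proof}

We also need a Caccioppoli inequality with an $L^1$ norm on the right.

\begin{lemma}\label{l:cacc}
Let $\phi\in\FF$. Suppose that $|\wt\QQ(\phi,\varphi)|\le A\|\varphi\|_*$ for all $\varphi\in\FF$ supported in $B_4$. Then, for every fixed Lipschitz function $\pi$ supported in $\overline B_2$,
\[
\|\pi\phi\|_*\le C\Big(A+\int\frac{|\phi(x)|}{(1+|x|)^{d+\alpha}}\,dx\Big).
\]
\end{lemma}

\begin{proof}
Fix $\vartheta\in(0,1-\alpha/2)$ and an integer $\ell$ with $2\ell\vartheta\ge d+\alpha$. Put $\varsigma_0=1\wedge(3-|x|)_+$ and $\varsigma=\varsigma_0^\ell$. Let $\tau>0$ be small and write $\varrho=|x-y|$.

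If $\varrho\le\tau$ and $\varsigma_0(x)\vee\varsigma_0(y)\ge\varrho^\vartheta$, then $\varsigma_0(x)\asymp\varsigma_0(y)$, so $(\dd\varsigma)^2\le C\varsigma(x)\varsigma(y)\varrho^{2-2\vartheta}$. For all other pairs,
\[
(\dd\varsigma)^2J\le C_\tau(1+|x|)^{-d-\alpha}(1+|y|)^{-d-\alpha}.
\]
Denote the integral in the statement by $A'$. By \eqref{ims}, \eqref{hardy} and \eqref{elem},
\[
\|\varsigma\phi\|_*^2\le CA\|\varsigma\phi\|_*+C\tau^{2-2\vartheta-\alpha}\|\varsigma\phi\|_*^2+C_\tau(A')^2 .
\]
Choose $\tau$ small enough to absorb the middle term, and use $\pi\phi=\pi\varsigma\phi$.
\end{proof}

\begin{proposition}\label{p:first}
There is a number $c_1\asymp1$ such that $e_R(\wh h-c_1\wh g)\le Cb_R$ for all dyadic $R$.
\end{proposition}

\begin{proof}
For $R\le L$ put $c_R=\int_{B_R}\xi\wh h\big/\int_{B_R}g$. As in the proof of Lemma \ref{l:growth}, $c_R\asymp v_R\asymp1$. Let
\[
F=\one_{B_1\cap\HH}\operatorname{sgn}(\xi\wh h-c_1g),\qquad
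f=F-\one_{B_1\cap\HH}\,\frac{\int Fg}{\int_{B_1}g}.
\]
Then $\int fg=0$. Applying \eqref{dualh} to $Gf$ and using Lemma \ref{l:growth}, we obtain
\[
\int_{B_1}|\xi\wh h-c_1g|=\int f\xi\wh h\le Cb .
\]
At scale $R$ this reads $\int_{B_R}|\xi\wh h-c_Rg|\le CR^{d+p}b_R$. The latter bound is trivial for $L/8<R\le L$. It follows that $|c_R-c_{2R}|\le Cb_R$, and hence $|c_R-c_1|\le Cb_R$. Also $|Z\cap B_R|\le CR^db_R^2$ by \eqref{mu0}. So $\phi=\wh h-c_1\wh g$ satisfies
\begin{equation}\label{L1}
\int_{B_R}|\phi|\le CR^{d+p}b_R,\qquad R\ge1;
\end{equation}
for $R>L$ this follows from $|\phi|\le CL^p$.

Let $\varphi\in\FF$ be supported in $B_4$. By \eqref{equation}, $|\wt\QQ(\wh h,\varphi)|\le Cb\|\varphi\|_*$. Since $\LL g=0$, Lemma \ref{l:bilinear} and density give $\QQ_\HH(g,\xi\varphi)=0$. Thus $|\QQ_\HH(\wh g,\xi\varphi)|\le CL^{p-\alpha}\|\varphi\|_1$. By \eqref{taylor1} and Lemma \ref{l:bilinear},
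\[
|\wt\QQ(\wh g,\varphi)-\QQ_\HH(\wh g,\xi\varphi)|\le C\sum_RR^{p-\alpha}b_R\,\|\varphi\|_*\le Cb\|\varphi\|_* .
\]
Lemma \ref{l:cacc} and \eqref{L1} now give $e_1(\phi)\le Cb$. The same argument at scale $R\le L/8$ gives $e_R(\phi)\le Cb_R$. For larger $R$, use $e_R(\wh h)+e_R(\wh g)\le C$.
\end{proof}

\subsection{Second order expansion}\label{ss:second}

Define
\[
I(z,r)=r^{-d-p}\int h(x)\,\chi\Big(\frac{x-z}r\Big)dx,\qquad f_0=-(d+p)\chi-x\cdot\nabla\chi .
\]
By Lemma \ref{l:h}, $I(z,r)\asymp r^{-p}h^*(z,r)$ for $r\le1$. The function $f_0$ is radial and $\int f_0g=0$. Moreover, $r\partial_rI$ is given by the same formula as $I$, with $f_0$ in place of $\chi$. Note that $I$ does not depend on any choice of flattening.

For $f\in C_c^\infty(B_3)$ with $\int fg=0$, and for Lipschitz $\psi$, put
\begin{equation}\label{Lambda}
\Lambda_f[\psi]=\int g\,\psi(\wt x)\,\partial_df\,dx-\QQ'_\psi(Gf,g).
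\end{equation}
The integrals converge absolutely, by \eqref{sum2} with $j=0$.

\begin{lemma}\label{l:second}
In the situation of Subsection \ref{ss:flat},
\[
r\partial_r\log I(z,r)=\frac{\Lambda_{f_0}[\psi]}{\int\chi g}+O(b^2).
\]
\end{lemma}

\begin{proof}
Since $\chi$ and $f_0$ are radial and $\Phi$ preserves volume,
\[
r\partial_r\log I=\frac{\int\wh h\,(f_0\circ\Phi)}{\int\wh h\,(\chi\circ\Phi)},
\]
and both integrands are supported in $B_6$. Put $\phi=\wh h-c_1\wh g$. By Proposition \ref{p:first} and (F3), both $\phi$ and $\psi$ have norm $O(b)$ in $L^2(B_6)$. So the denominator is $c_1\int\chi g+O(b)$; it is also comparable to $1$. By Taylor's formula and $\int f_0g=0$, the numerator is
\[
\int f_0\phi+c_1\int g\psi\,\partial_df_0+O(b^2).
\]
As $\phi$ is bounded on $B_2$ and $|Z\cap B_2|\le Cb^2$, we have $\int f_0\phi=\int f_0\xi\phi+O(b^2)$.

Let $u=Gf_0$ and $u'=\chi_{L/4}u$. Since $\sum R^{-a_0}b_R^2\le Cb^2$, Lemmas \ref{l:dual} and \ref{l:growth} and Proposition \ref{p:first} give
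\[
\int f_0\xi\phi=\wt\QQ(u',\phi)+O(b^2)=-c_1\wt\QQ(u',\wh g)+O(b^2).
\]
By \eqref{taylor2}, \eqref{sum2} and the observation after it,
\[
\wt\QQ(u',\wh g)=\QQ_\HH(u,\wh g)+\QQ'_\psi(u,g)+O(b^2).
\]
Here $\QQ_\HH(u,\wh g)=\int f_0g=0$. The numerator is therefore $c_1\Lambda_{f_0}[\psi]+O(b^2)$. Finally, $\Lambda_{f_0}[\psi]=O(b)$ by \eqref{sum2} with $j=1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:kernel}
There is a function $k$ on $[0,\infty)$, depending only on $d,\alpha,p,\chi$, such that
\[
|k(u)|+(1+u)|k'(u)|\le C(1+u)^{-d-4\gamma}
\]
and $\Lambda_{f_0}[\psi]=\big(\int\chi g\big)\int_{\R^n}k(|\wt x|)\psi(\wt x)\,d\wt x$ for all Lipschitz $\psi$.
\end{lemma}

\begin{proof}
By \eqref{sum2} with $j=0$, $\Lambda_f$ is a distribution of order at most one on $\R^n$. It depends linearly and continuously on $f\in C^1$.

If $\psi$ is $1$-Lipschitz and vanishes on $B'_R$, with $R$ large, then
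\begin{equation}\label{far}
|\Lambda_f[\psi]|\le C\iint_{(B_R\times B_R)^c}|\dd(Gf)||\dd g|\,J\le C_fR^{-4\gamma}.
\end{equation}
The last bound is \eqref{sum2} with $j=2$, applied with both graph functions equal to zero, $10L\asymp R$, and $2\gamma$ in place of $\gamma$. This is permitted by \eqref{gamma}.

The functional is invariant under simultaneous horizontal translations of $f$ and $\psi$, and
\begin{equation}\label{dilation}
\Lambda_{f(\cdot/\varrho)}[\varrho\psi(\cdot/\varrho)]=\varrho^{d+p}\Lambda_f[\psi].
\end{equation}
Differentiating these identities shows that $\partial_i\Lambda_f$, for $i\le n$, and $\wt x\cdot\nabla\Lambda_f$ are again of the form $\Lambda_{f'}$, with $f'\in C_c^\infty(B_3)$ and $\int f'g=0$. So all derivatives of $\Lambda_{f_0}$ have order at most one, and $\Lambda_{f_0}$ is a smooth function. It is radial because $f_0$ is.

By \eqref{far}, the functions $R^{d+4\gamma}\Lambda_{f_0}(R\,\cdot)$ and each of their radial derivatives are bounded, uniformly in $R$, as functionals on $C_c^1(\{1<|\wt x|<4\})$. The one-dimensional Sobolev embedding gives the stated decay. The representation extends from $C_c^\infty$ to Lipschitz $\psi$ by dominated convergence.
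\end{proof}

\begin{proposition}\label{p:ode}
For all $z\in\partial D$ and $0<r\le1$,
\[
\Big|r\partial_r\log I(z,r)-|\mathbb S^{d-1}|\int_0^\infty k(u)\,u^{d-1}\eps(z,ru)\,du\Big|\le C\beta(z,r)^2 .
\]
\end{proposition}

\begin{proof}
Both terms on the left are bounded, so we may assume that $\beta(z,r)$ is small. The second term equals $\int k(|x|)(\one_\HH-\one_{D'})\,dx$, because $\HH$ contains half of each sphere centered at $0$. Off $\Phi(Z)$, the set $D'$ agrees with $\{x_d>\psi(\wt x)\}$. By \eqref{mu0},
\[
\int_{\Phi(Z)}|k(|x|)|\,dx\le C\sum_RR^{-4\gamma}b_R^2\le Cb^2 .
\]
Up to $O(b^2)$, the second term is therefore
\[
\int_{\R^n}\int_0^{\psi(\wt x)}k(|x|)\,dx_d\,d\wt x
=\int_{\R^n}k(|\wt x|)\psi(\wt x)\,d\wt x+O\Big(\int_{\R^n}\frac{\psi^2\,d\wt x}{(1+|\wt x|)^{d+1+4\gamma}}\Big).
\]
The last error is $O(b^2)$ by (F3). Now apply Lemmas \ref{l:second} and \ref{l:kernel}.
\end{proof}

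\subsection{The constant and the heat kernel estimates}\label{ss:const}

\begin{proposition}\label{p:const}
$|\mathbb S^{d-1}|\int_0^\infty k(u)u^{d-1}du$ equals the number $c_*$ in \eqref{cstar}.
\end{proposition}

\begin{proof}
Fix $\psi\in C_c^\infty(\R^n\setminus\{0\})$. Put $\mathcal C=\operatorname{supp}\psi\times\R$ and $M=g\,|x|^{-\nu}$.

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\int_0^\infty k(u)u^{d-1}du\,\int_{\R^n}\frac{\psi(\wt x)}{|\wt x|^d}\,d\wt x=C_\HH\,\QQ'_\psi(M,g).
\end{equation}
Let $\chi^{(r)}=r^{-d-p}\chi(\cdot/r)$ and $U_r=G\chi^{(r)}$. By Lemma \ref{l:green}, $U_r\to0$ as $r\to\infty$ and $U_r\to C_\HH M\int\chi g$ as $r\to0$, pointwise. By Lemma \ref{l:green}(iii), Lemma \ref{l:reg} with $a=0$, and scaling, we have $|\dd U_r|\le C\mathfrak m$. Here
\[
\mathfrak m(x,y)=\begin{cases}M(x)(|x-y|/x_d)^s,&|x-y|\le x_d/4,\\ M(x)+M(y),&\text{otherwise.}\end{cases}
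\]
For $x\in\mathcal C$, the integral $\int\mathfrak m\,|\dd g|\,J\,dy$ is $O(|x_d|^{2p_1-\alpha})$ when $|x_d|\le1$, and $O(|x_d|^{-d})$ when $|x_d|>1$. It is thus integrable over $\mathcal C$. The integrand of $\QQ'_\psi$ is symmetric and vanishes unless $x$ or $y$ is in $\mathcal C$.

So \eqref{Lambda} makes sense for $f=\chi^{(r)}$. By dominated convergence it tends to $0$ as $r\to\infty$, and to $-C_\HH\QQ'_\psi(M,g)\int\chi g$ as $r\to0$. On the other hand, \eqref{dilation} and Lemma \ref{l:kernel} give
\[
r\partial_r\Lambda_{\chi^{(r)}}[\psi]=\Big(\int\chi g\Big)\int_{\R^n}r^{-d}k(|\wt x|/r)\psi(\wt x)\,d\wt x .
\]
Integrating with respect to $dr/r$ proves \eqref{step1}.

\emph{Step 2.} Suppose that $p>\alpha/2$. We compute $\QQ'_\psi(M,g)$ by an integration by parts of the type used for Hadamard formulas, cf.\ \cite{DFW}. Write $w_\HH=1+(\lambda-1)\one_{(\HH\times\HH)^c}$ and split $\QQ'_\psi(M,g)=T_1+T_2$ accordingly. Put $\dot\kappa(x)=\int_{\R^n}\psi(\wt y)J(x,(\wt y,0))\,d\wt y$. Integration in $y_d<0$ gives
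\[
T_2=(\lambda-1)\int_\HH Mg\,(\dot\kappa+\psi\,\partial_d\kappa_\HH).
\]

In $T_1$ replace $J$ by $J_\epsilon=(1-\chi_\epsilon(x-y))J$, and put $A_\epsilon v(x)=\int\dd v\,J_\epsilon\,dy$. By symmetry and integration by parts in $x_d$, the truncated term equals
\[
-\int_\HH\psi\,(\partial_dM\,A_\epsilon g+\partial_dg\,A_\epsilon M).
\]
This integrand is $O(x_d^{2p-\alpha-1}|x|^{-\nu})$ on $\mathcal C\cap\HH$, uniformly in $\epsilon$. Also $|\nabla J_\epsilon|\le CJ/|x-y|$. We may therefore let $\epsilon\to0$ on both sides.

The function $M$ is the Kelvin transform $|x|^{\alpha-d}g(x/|x|^2)$ of $g$. By \eqref{power} and the covariance of $\Delta^{\alpha/2}$ under this transform \cite{BZ}, both $v=g$ and $v=M$ satisfy $(-\Delta)^{\alpha/2}v=(1-\lambda)\kappa_\HH v$ in $\HH$. Hence
\[
T_1=(\lambda-1)\int_\HH\psi\,\kappa_\HH\,\partial_d(Mg)=-(\lambda-1)\int_\HH\psi\,Mg\,\partial_d\kappa_\HH ,
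\]
with no boundary term because $2p>\alpha$. Adding $T_2$ and using homogeneity, we get
\begin{equation}\label{step2}
\QQ'_\psi(M,g)=(\lambda(p)-1)\,\mathcal A\,T(p)\int_{\R^n}\frac{\psi(\wt x)}{|\wt x|^d}\,d\wt x,
\qquad T(p)=\int_\HH\frac{x_d^{2p}\,dx}{|x|^\nu|x-e_1|^{d+\alpha}} .
\end{equation}
To evaluate $T(p)$, write both factors of the denominator as Gamma integrals of Gaussians, and use
\[
\int_\HH x_d^{2p}e^{-u|x|^2-v|x-e_1|^2}dx=\tfrac12\pi^{n/2}\Gamma(p+\tfrac12)(u+v)^{-p-d/2}e^{-uv/(u+v)} .
\]
In the variables $u+v$ and $u/(u+v)$, what remains is a Gamma integral and a Beta integral. The result is
\begin{equation}\label{T}
T(p)=\frac{\pi^{n/2}}2\,\frac{\Gamma(p+\frac12)\,\Gamma(\frac d2)\,\Gamma(\frac\alpha2)\,\Gamma(p-\frac\alpha2)}{\Gamma(\frac\nu2)\,\Gamma(\frac{d+\alpha}2)\,\Gamma(p)} .
\end{equation}

\emph{Step 3.} The left side of \eqref{step2} is an explicit integral in which $M$, $g$ and $\lambda$ depend holomorphically on $p$. By the domination in Step 1, it is holomorphic in the strip $(\alpha-1)_+/2<\operatorname{Re}p<\alpha$. The right side, with $T(p)$ given by \eqref{T}, is also holomorphic there, since $\lambda(\alpha/2)=1$ cancels the pole. So the identity holds for all our $p$. Substitute it into \eqref{step1}, and insert the values of $C_\HH$, $\kappa_0$ and $|\mathbb S^{d-1}|=2\pi^{d/2}/\Gamma(d/2)$. This gives \eqref{cstar}.
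\end{proof}

The number $c_*$ is positive because $\lambda(p)-1$ and $\Gamma(p-\alpha/2)$ both have the sign of $p-\alpha/2$. We can now state the main result. For $x\in D$ choose $z_x\in\partial D$ with $|x-z_x|=\delta(x)$, and put
\begin{align*}
\Pi(t,x)&=\Big(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Big)^p\exp\Big(-c_*\int_{\delta(x)\wedge t^{1/\alpha}}^{t^{1/\alpha}}\eps(z_x,u)\frac{du}u\Big),\\
E(t,x)&=\int_{\delta(x)\wedge t^{1/\alpha}}^{t^{1/\alpha}}\beta(z_x,u)^2\frac{du}u .
\end{align*}

\begin{theorem}\label{t:main}
Suppose that Assumptions {\bf C} and {\bf K} hold, with $p\in[\alpha-1,\alpha)\cap(0,\alpha)$. For every $T>0$ there is $C$ such that, for all $(t,x,y)\in(0,T]\times D\times D$,
\[
\Big|\log\frac{\PP_x(\zeta>t)}{\Pi(t,x)}\Big|\le C\big(1+E(t,x)\big)
\]
and
\[
\Big|\log\frac{q^D(t,x,y)}{\Pi(t,x)\,\Pi(t,y)\,\wt q(t,x,y)}\Big|\le C\big(1+E(t,x)+E(t,y)\big).
\]
The point $z_x$ may be replaced by any $z\in\partial D$ with $|x-z|\le A\delta(x)$, and then $C$ also depends on $A$.
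\end{theorem}

\begin{proof}
We have $|\eps|\le1/2$ and $\int_0^\infty|k(u)|u^{d-1}|\log u|\,du<\infty$. Integrating Proposition \ref{p:ode} with respect to $dr/r$, and using Proposition \ref{p:const}, we obtain
\begin{equation}\label{integrated}
\Big|\log\frac{I(z,r_2)}{I(z,r_1)}-c_*\int_{r_1}^{r_2}\eps(z,u)\frac{du}u\Big|\le C\Big(1+\int_{r_1}^{r_2}\beta(z,u)^2\frac{du}u\Big),\quad0<r_1\le r_2\le1 .
\end{equation}
If $\delta(x)\le t^{1/\alpha}\le1$ and $|x-z|\le A\delta(x)$, then Lemma \ref{l:h} and \eqref{fact} give
\begin{equation}\label{SI}
S_t(x)\asymp\frac{h^*(z,\delta(x))}{h^*(z,t^{1/\alpha})}\asymp\Big(\frac{\delta(x)}{t^{1/\alpha}}\Big)^p\frac{I(z,\delta(x))}{I(z,t^{1/\alpha})} .
\end{equation}
If $\delta(x)>t^{1/\alpha}$, then $S_t(x)\asymp1$. If $1<t\le T$, then $S_t\asymp S_1$. This proves the first estimate. The second follows from \eqref{fact}.
\end{proof}

\section{Dirichlet heat kernel estimates in non-smooth open sets}\label{s:3}

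\subsection{$C^1$ open sets}

Let $D$ be a bounded $C^1$ open set. There are $r_0>0$ and a non-decreasing function $\omega\le1$, with $\omega(0+)=0$, having the following property. For each $z\in\partial D$, in suitable coordinates centered at $z$, the set $D$ agrees in $B_{r_0}$ with $\{x_d>\varphi_z(\wt x)\}$. Here $\varphi_z$ is $1$-Lipschitz, $\varphi_z(0)=0$, and $|\nabla\varphi_z(\wt x)|\le\omega(|\wt x|)$ on $B'_{r_0}$. We call $D$ \emph{square-Dini} if $\omega$ can be chosen with $\int_0^{r_0}\omega(u)^2\,du/u<\infty$.

\begin{theorem}\label{t:dini}
Let $D$ be a bounded square-Dini $C^1$ open set, and let $\kappa$ satisfy Assumption {\bf K}. For every $T>0$,
\[
q^D(t,x,y)\asymp\Pi(t,x)\,\Pi(t,y)\,\wt q(t,x,y),\qquad(t,x,y)\in(0,T]\times D\times D .
\]
The estimate \eqref{standard} holds if and only if
\begin{equation}\label{iff}
\sup_{z\in\partial D,\ 0<r<1}\Big|\int_r^1\eps(z,u)\frac{du}u\Big|<\infty .
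\end{equation}
\end{theorem}

\begin{proof}
Take $\psi=\varphi_z(r\,\cdot)/r$ and $\theta=0$. Then $\NN(R)\le C\omega(Rr)^2$ for $Rr\le r_0$. By \eqref{criterion},
\[
\beta(z,r)^2\le Cr^{2\gamma}+C\sum_{R\le r_0/r}R^{-2\gamma}\omega(Rr)^2 .
\]
Hence $E$ is bounded, and the estimate follows from Theorem \ref{t:main}. Clearly \eqref{iff} implies \eqref{standard}. Conversely, \eqref{standard} gives $S_1\asymp\delta^p$. Apply Theorem \ref{t:main} at the center of the interior corkscrew ball for $(z,r)$. Since $c_*\ne0$, \eqref{iff} follows.
\end{proof}

\begin{example}
Let $\tau\in\R$. Suppose that $\partial D$ is smooth away from $0$, and that near $0$ the set $D$ is given by $x_d>\tau|\wt x|/\log(1/|\wt x|)$. Then $D$ is square-Dini. With $\tau'=\tau|\mathbb S^{d-2}|/|\mathbb S^{d-1}|$, we have $\eps(0,u)=\tau'/\log(1/u)+O(|\log u|^{-3})$. Therefore
\[
\PP_{re_d}(\zeta>1)\asymp r^p\,\big(\log(1/r)\big)^{-c_*\tau'}\qquad\text{as }r\to0 .
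\]
For the killed stable process in the plane, this is $r^{\alpha/2}(\log(1/r))^{-\alpha\tau/\pi}$.
\end{example}

For convex sets no assumption on $\omega$ is needed.

\begin{corollary}\label{c:convex}
Let $D$ be a bounded convex $C^1$ open set, and let $\kappa$ satisfy Assumption {\bf K}. Then \eqref{standard} holds if and only if \eqref{iff} holds.
\end{corollary}

\begin{proof}
Here $\eps(z,u)$ is non-negative and non-decreasing in $u$, and it tends to $0$ uniformly as $u\to0$. For small $\varrho$, convexity and non-negativity of $\varphi_z$ give
\[
\sup_{B'_\varrho}|\nabla\varphi_z|\le C\varrho^{-d}\int_{B'_{4\varrho}}\varphi_z\le C\eps(z,8\varrho).
\]
By \eqref{criterion}, $\int_r^1\beta(z,u)^2du/u\le C+C\int_r^1\eps(z,u)^2du/u$. The right side is at most $C_\epsilon+\epsilon\int_r^1\eps(z,u)\,du/u$ for every $\epsilon>0$. Now use Theorem \ref{t:main} and $c_*>0$, as in the previous proof.
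\end{proof}

\begin{remark}
If $\omega$ is a Dini function, then \eqref{iff} holds because $|\eps(z,u)|\le C\omega(u)$. In a $C^{1,1}$ set we have $\kappa_D=\kappa_0\delta^{-\alpha}+O(\delta^{-\eta})$ for some $\eta<\alpha$; see \cite[Remark 3.4]{CKSV}. So Theorem \ref{t:dini} contains \cite[Theorem 3.2]{CKSV} for bounded sets. In rougher sets, the potential $\lambda\kappa_0\delta^{-\alpha}$ need not satisfy Assumption {\bf K}.
\end{remark}

\subsection{Lipschitz and chord-arc open sets}

Let $\sigma$ be the restriction of $\mathcal H^n$ to $\partial D$, and put $\Delta(z,r)=\partial D\cap B(z,r)$. In this subsection we assume, in addition to Assumption {\bf C}, that
\begin{equation}\label{adr}
\sigma(\Delta(z,r))\asymp r^n,\qquad z\in\partial D,\ 0<r\le\operatorname{diam}D .
\end{equation}
Bounded Lipschitz open sets and bounded chord-arc domains have these properties.

By \cite{DJ}, $\partial D$ is uniformly rectifiable. We use the corona decomposition of David and Semmes \cite{DS}, as stated in \cite[Lemma 2.2]{HMM}. The set $\partial D$ has a system of dyadic cubes $Q$, with centers $x_Q\in Q$ and lengths $\ell(Q)\in2^{\mathbb Z}$, such that $\operatorname{diam}Q\le C_1\ell(Q)$ and $\sigma(Q)\asymp\ell(Q)^n$. Given $K$ large and $\tau$ small, the cubes can be divided into bad cubes and disjoint families $\mathbf S$ with the following properties.
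\begin{itemize}
\item Each $\mathbf S$ has a top cube, and contains all cubes lying between any of its elements and the top cube.
\item For every cube $Q^*$, the measures of the bad cubes and top cubes contained in $Q^*$ sum to at most $C\sigma(Q^*)$.
\item For each $\mathbf S$ there is a $\tau$-Lipschitz graph $\Gamma$ such that $\operatorname{dist}(x,\Gamma)<\tau\ell(Q)$ whenever $Q\in\mathbf S$ and $x\in\Delta(x_Q,K\ell(Q))$.
\end{itemize}

\begin{proposition}\label{p:carleson}
For $z_0\in\partial D$ and $0<r\le1$,
\[
\int_{\Delta(z_0,r)}\bigg(\int_0^r\beta(z,u)^2\frac{du}u+\sup_{0<r_1<r_2\le r}\Big|\int_{r_1}^{r_2}\eps(z,u)\frac{du}u\Big|\bigg)\sigma(dz)\le Cr^n .
\]
\end{proposition}

\begin{proof}
Take $K=10(C_1+1)$ and $\tau$ much smaller than $c_0/K$. It suffices to treat a cube $Q^*$ with $\ell(Q^*)\le1$ in place of $\Delta(z_0,r)$, with $r=\ell(Q^*)$. Restrict all families to subcubes of $Q^*$. For each $z$, assign the scales $(\ell(Q)/2,\ell(Q)]$ to the cube $Q\ni z$. A bad cube $Q$ contributes at most $C\sigma(Q)$.

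Fix a family $\mathbf S$ with top cube $Q_0$. Put $\ell_0=\ell(Q_0)$ and, for $z\in Q_0$, $\ell_z=\frac12\inf\{\ell(Q):z\in Q\in\mathbf S\}$. Let $A(z)$ be the integrand of the proposition with the scales restricted to $(\ell_z,\ell_0]$. By the packing condition, it suffices to show that
\begin{equation}\label{regime}
\int_{Q_0}A\,d\sigma\le C\ell_0^n .
\end{equation}

\emph{Step 1: two graphs.} Choose coordinates in which $x_{Q_0}=0$ and $\Gamma$ is the graph of a $\tau$-Lipschitz function $\varphi$. On $\R^n$ put
\[
\rho(v)=\inf_{Q\in\mathbf S}\big(|v-\wt x_Q|+\ell(Q)\big),\qquad\varphi_\pm=\varphi\pm2\tau\rho .
\]
We claim that $|x_d-\varphi(\wt x)|\le2\tau\rho(\wt x)$ on $\Delta(0,K\ell_0)$. Suppose not, and let $\ell=|x_d-\varphi(\wt x)|/(2\tau)>\rho(\wt x)$. There is $Q\in\mathbf S$ with $|\wt x-\wt x_Q|+\ell(Q)<\ell$, and then $|x-x_Q|\le2\ell$. Let $Q'\in\mathbf S$ be the largest cube containing $Q$ with $\ell(Q')<\ell$. Either $Q'=Q_0$ or $\ell\le2\ell(Q')$. In both cases $x\in\Delta(x_{Q'},K\ell(Q'))$. Hence $2\tau\ell\le2\operatorname{dist}(x,\Gamma)<2\tau\ell(Q')$, a contradiction.

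The parts of $B_{K\ell_0}$ above the graph of $\varphi_+$ and below the graph of $\varphi_-$ are connected and do not meet $\partial D$. The region between them is too thin to contain either corkscrew ball for $(0,\ell_0)$. So one part lies in $D$ and the other outside $\overline D$. After a reflection if necessary,
\begin{equation}\label{twographs}
\{x_d>\varphi_+\}\cap B_{K\ell_0}\subset D\cap B_{K\ell_0}\subset\{x_d>\varphi_-\}.
\end{equation}

\emph{Step 2: reduction to $\R^n$.} Let $z\in Q_0$ and let $y\in\R^n$ satisfy $|y-\wt z|\le\rho(\wt z)/2$. Put $\bar y=(y,\varphi_+(y))$. Then $\rho(y)\asymp\rho(\wt z)$ and $|\bar y-z|\le C\rho(\wt z)\le C\ell_z$. We will prove that, for all such $y$,
\begin{equation}\label{AF}
A(z)\le C(1+F(y)),\qquad\text{where }\int_{B'_{C\ell_0}}F\le C\ell_0^n .
\end{equation}
This implies \eqref{regime}. Indeed, the points $z$ with $\rho(\wt z)=0$ lie on $\Gamma$, where $\sigma$ projects to at most $C\,dy$. For the other points, average \eqref{AF} over $y$ and use Fubini's theorem. The points $z$ related to a given $y$ lie in $B(\bar y,C\rho(y))$, which has $\sigma$-measure at most $C\rho(y)^n$.

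We take $F=F_1+F_2+F_3$, where the first term is the Marcinkiewicz integral
\[
F_1(y)=\int_{B'_{C\ell_0}}\frac{\rho(v)^\gamma\,dv}{(|v-y|+\rho(y))^{n+\gamma}} .
\]
Since $|v-y|+\rho(y)\asymp|v-y|+\rho(v)$, we have $\int F_1\le C\ell_0^n$.

\emph{Step 3: the term with $\eps$.} For $\ell_z<r_1<r_2\le\ell_0$,
\[
|\mathbb S^{d-1}|\int_{r_1}^{r_2}\eps(z,u)\frac{du}u=\int_{r_1<|x-z|<r_2}\frac{\frac12-\one_D(x)}{|x-z|^d}\,dx .
\]
By \eqref{twographs}, replacing $D$ by $\{x_d>\varphi_+\}$ costs at most $CF_1(y)$. Moving the center from $z$ to $\bar y$ costs $O(1)$. We may then replace $\frac12$ by the indicator of $\{x_d>\varphi_+(y)\}$. Replacing the spherical truncations by cylindrical ones costs $O(1)$. After integration in $x_d$, what remains is bounded by
\[
F_2(y)=\sup_{r_1<r_2\le\ell_0}\bigg|\int_{r_1<|v-y|<r_2}\Upsilon\Big(\frac{\varphi_+(v)-\varphi_+(y)}{|v-y|}\Big)\frac{dv}{|v-y|^n}\bigg|,
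\]
where $\Upsilon(u)=\int_0^u(1+t^2)^{-d/2}dt$. Since $\Upsilon$ is odd and smooth, this is a maximal singular integral with an odd, smooth, homogeneous kernel on a Lipschitz graph. Such operators are bounded on $L^2$; see \cite{David}. Applying this to the indicator of $B'_{C\ell_0}$ gives $\int_{B'_{C\ell_0}}F_2^2\le C\ell_0^n$.

\emph{Step 4: the term with $\beta$.} We use a Fourier argument of Dorronsoro type \cite{Do}. Let $\varphi_0$ be a $3\tau$-Lipschitz function that equals $\varphi_+$ on $B'_{C_2\ell_0}$, with $C_2$ large, and is supported in $B'_{C\ell_0}$. For $r\in(\ell_z,\ell_0]$ let $a=\nabla e^{r^2\Delta}\varphi_0(y)$, so that $|a|\le3\tau$.

Take the hyperplane through $z$ with slope $a$ as the new horizontal hyperplane, and dilate by $1/r$. The graphs of $\varphi_+$ and $\varphi_-$ become graphs of $C\tau$-Lipschitz functions $\psi$ and $\psi-\theta$. By \eqref{twographs}, they satisfy \eqref{sandwich} with $N_0=\ell_0/r$. On each graph the change of horizontal variable is bi-Lipschitz. At the point corresponding to $v$,
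\[
r\psi=\frac{\varphi_+(v)-z_d-a\cdot(v-\wt z)}{\sqrt{1+|a|^2}},\qquad r\theta\le C\rho(v).
\]
Hence, for $R\le2N_0$ and $\varrho=Rr$,
\begin{equation}\label{NR}
\NN(R)\le C\Big(\mathcal D(y,r,R)+\frac{\ell_z^2}{\varrho^2}+\frac1{\varrho^{n+\gamma}}\int_{|v-y|<C\varrho}\rho(v)^\gamma dv\Big).
\end{equation}
Here, with $X(u,u')=\varrho^{-1}\big(\varphi_0(y+\varrho u)-\varphi_0(y+\varrho u')\big)-a\cdot(u-u')$,
\[
\mathcal D(y,r,R)=\iint_{B'_C\times B'_C}\frac{X(u,u')^2}{|u-u'|^{n+2-\gamma}}\,du\,du'+\int_{B'_C}X(u,0)^2du .
\]

Put $V=|u-u'|$. As a function of $y$, $X(u,u')$ is obtained from $\varphi_0$ by a Fourier multiplier. At frequency $\varpi$, its modulus is at most
\[
CV|\varpi|\,\min\big\{\varrho|\varpi|,\ 1,\ (\varrho V|\varpi|)^{-1}+e^{-r^2|\varpi|^2}\big\}.
\]
The square of the minimum has integral at most $C(1+\log R+|\log V|)$ with respect to $dr/r$. By Plancherel's theorem,
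\[
\int_{\R^n}\int_0^\infty\mathcal D(y,r,R)\frac{dr}r\,dy\le C(1+\log R)\|\nabla\varphi_0\|_2^2\le C(1+\log R)\,\ell_0^n .
\]
So $F_3(y)=\sum_RR^{-2\gamma}\int_0^\infty\mathcal D(y,r,R)\,dr/r$ has integral at most $C\ell_0^n$. Finally, \eqref{criterion} and \eqref{NR} give
\[
\int_{\ell_z}^{\ell_0}\beta(z,r)^2\frac{dr}r\le C\big(1+F_1(y)+F_3(y)\big).
\]
This proves \eqref{AF}.
\end{proof}

For $W\in L^1(\sigma)$, let $W_{z,r}$ be the mean of $W$ over $\Delta(z,r)$.

\begin{theorem}\label{t:bmo}
Suppose that Assumptions {\bf C} and {\bf K} and \eqref{adr} hold; for example, $D$ may be any bounded Lipschitz open set. There is $W\in\mathrm{BMO}(\partial D,\sigma)$ such that, for every $T>0$ and $(t,x,y)\in(0,T]\times D\times D$,
\[
q^D(t,x,y)\asymp\Pi_W(t,x)\,\Pi_W(t,y)\,\wt q(t,x,y),
\]
where
\[
\Pi_W(t,x)=\Big(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Big)^p\exp\big(W_{z_x,\,\delta(x)\wedge t^{1/\alpha}}-W_{z_x,\,t^{1/\alpha}}\big).
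\]
Moreover, for $\sigma$-a.e.\ $z\in\partial D$ and every $A\ge1$, we have $\PP_x(\zeta>1)\asymp\delta(x)^p$ on $\{x\in D:|x-z|\le A\delta(x)\}$, with constants depending on $z$ and $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:h}, $I(z,r)\asymp I(z_0,r)$ for $z\in\Delta(z_0,r)$. So \eqref{integrated} and Proposition \ref{p:carleson} give
\begin{equation}\label{maximal}
\int_{\Delta(z_0,r)}\sup_{0<u\le r}|\log I(z,u)-\log I(z_0,r)|\,\sigma(dz)\le Cr^n,\qquad z_0\in\partial D,\ r\le1 .
\end{equation}
Define $W(z)=\limsup_{u\to0}\log I(z,u)$. By \eqref{maximal}, the mean of $|W-\log I(z_0,r)|$ over $\Delta(z_0,r)$ is bounded. Hence $W\in\mathrm{BMO}$ and $|W_{z_0,r}-\log I(z_0,r)|\le C$. The heat kernel estimate now follows from \eqref{SI} and \eqref{fact}.

By \eqref{maximal} again, $\sup_{u\le1}|\log I(z,u)|<\infty$ for $\sigma$-a.e.\ $z$. The last assertion follows from \eqref{SI}.
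\end{proof}

\begin{remark}
For $p=\alpha/2$ and Lipschitz $D$, Theorem \ref{t:bmo} is related to the Dahlberg-type theorem of \cite{CFR}. That paper gives $L^2$ bounds, whereas a BMO bound on $W$ only makes a small power of $e^W$ integrable. On the other hand, Theorem \ref{t:bmo} covers every $p$ and sets that are not locally graphs.
\end{remark}

\section{Appendix: The Green function of the half-space}

We prove Lemma \ref{l:green}. Write $\varrho=t^{1/\alpha}$ and $\mathsf p_t(x,y)=q^\HH(t,x,y)/(g(x)g(y))$. The half-space heat kernel estimate reads
\begin{equation}\label{pt}
\mathsf p_t(x,y)\asymp(x_d\vee\varrho)^{-p}(y_d\vee\varrho)^{-p}\,\wt q(t,x,y).
\end{equation}

\medskip\noindent\emph{Proof of (i) and (iii).}
Integrating \eqref{pt} in $t$, and using $p<\alpha<d$, gives (i). We also have $P_t\one_{B_3\cap\HH}\le Cg\,\varrho^{-p}(1\wedge\varrho^{-d-p})$, so $|Gf|\le Cg$ whenever $|f|\le\one_{B_3}$. For $|x|\ge6$, the two bounds in (iii) follow from (i) and (ii) respectively. \qed

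\medskip\noindent\emph{Proof of (ii).}
We first show that $P_tg=g$. By \eqref{pt}, $P_tg\asymp g$. By translation invariance and scaling, $P_tg/g$ is a function of $x_d/\varrho$. Put $g_T=(\log T)^{-1}\int_1^TP_tg\,dt/t$, and choose a sequence $T\to\infty$ along which $g_T(e_d)$ converges, to $c>0$ say. A fixed dilation of $t$ changes $g_T/g$ by $O(1/\log T)$, so $g_T\to cg$ everywhere. For fixed $t$ we also have $P_tg_T-g_T=O(g/\log T)$. Dominated convergence gives $P_tg=g$.

Thus $\mathsf P_t(x,dy)=\mathsf p_t(x,y)g(y)^2dy$ is a conservative Markov kernel, and we can use a standard coupling argument. Let $\omega(\varrho)\le1$ be the supremum, over $x,x'\in B_1\cap\HH$, of the total variation distance between $\mathsf P_t(x,\cdot)$ and $\mathsf P_t(x',\cdot)$. It is non-increasing in $\varrho$. For $x,x'\in B_R\cap\HH$, this distance is at most $\omega(\varrho/R)$.

By \eqref{pt}, the measures $\mathsf P_1(x,\cdot)$, $x\in B_1\cap\HH$, are uniformly comparable, and give mass at most $CR^{p-\alpha}$ to $B_R^c$. Any two of them can therefore be coupled so as to agree with probability at least some $c_1>0$. For $\varrho\ge1$ and $K\ge2$, this yields
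\[
\omega(2^{1/\alpha}\varrho)\le(1-c_1)\,\omega(\varrho/K)+C\sum_{i\ge1}K^{i(p-\alpha)}\omega(\varrho/K^{i+1}).
\]
Choose $K$ large and then $\epsilon>0$ small, so that
\[
2^{\epsilon/\alpha}\Big((1-c_1)K^\epsilon+C\sum_{i\ge1}K^{i(p-\alpha)+(i+1)\epsilon}\Big)<1 .
\]
Taking the supremum of $\varrho^\epsilon\omega(\varrho)$ over bounded intervals, we get $\omega(\varrho)\le2^{\epsilon/\alpha}\varrho^{-\epsilon}$.

Let $x,x'\in B_3\cap\HH$ and $|y|\ge6$. The semigroup property and \eqref{pt} now give
\[
|\mathsf p_t(x,y)-\mathsf p_t(x',y)|\le C\min\big\{\varrho^{-\epsilon-d-2p},\ \varrho^{\alpha-2p}|y|^{-d-\alpha}\big\}.
\]
Integrate in $t$, splitting at $\varrho=|y|^{1-\vartheta}$. The result is at most
\[
C|y|^{-\nu-2\vartheta(\alpha-p)}+C|y|^{-(1-\vartheta)(\nu+\epsilon)} .
\]
For small $\vartheta>0$ this proves (ii). \qed

\medskip\noindent\emph{Proof of (iv).}
On $C_c^\infty(\HH)$ we have $\QQ_\HH(u,u)=\frac12\|u\|_*^2+(\lambda-1)\int\kappa_\HH u^2$. Both terms are invariant under the Kelvin transform. Hence, with $x^*=x/|x|^2$, we have $\GG(x^*,y^*)=|x|^\nu|y|^\nu\GG(x,y)$.

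It follows that $|x-y|^\nu\GG(x,y)$ is invariant under this inversion, and also under dilations and horizontal rigid motions. These maps generate the isometry group of the hyperbolic metric on $\HH$, which acts transitively on pairs at a given distance. So
\[
\GG(x,y)=|x-y|^{-\nu}\,\Psi\Big(\frac{x_dy_d}{|x-y|^2}\Big)
\]
for a function $\Psi$, which is bounded by (i). Apply (ii) with $y=Re_d$ and with $x,x'$ on the segment $(0,e_d]$. This shows that the oscillation of $\Psi$ on $(0,1/R]$ is $O(R^{-a_0}+R^{-1})$. Thus $C_\HH:=\Psi(0+)$ exists.

To find it, let $\alpha-1-p<q<p$. By (i), $G(x_d^{q-\alpha})$ is finite. By invariance it equals $c_qx_d^q$ for some constant $c_q$. Every $\varphi\in C_c^\infty(\HH)$ satisfies $\varphi=G(-\LL\varphi)$, so \eqref{power} gives
\[
\int\varphi\,x_d^{q-\alpha}=c_q\int(-\LL\varphi)\,x_d^q=c_q\,\kappa_0\,(\lambda(p)-\lambda(q))\int\varphi\,x_d^{q-\alpha}.
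\]
Therefore $(p-q)c_q\to1/(\kappa_0\lambda'(p))$ as $q\uparrow p$.

On the other hand, $c_q=\int_\HH\GG(e_d,y)\,y_d^{p+q-\alpha}dy$. The integral over any bounded set remains bounded as $q\uparrow p$, and $|y|^\nu\GG(e_d,y)\to C_\HH$ as $|y|\to\infty$. In polar coordinates,
\[
\lim_{q\uparrow p}(p-q)c_q=C_\HH\int_{\mathbb S^{d-1}\cap\HH}y_d^{2p-\alpha}\,d\mathcal H^n
=C_\HH\,\frac{\pi^{n/2}\,\Gamma(p+\frac{1-\alpha}2)}{\Gamma(\nu/2)} .
\]
Comparing the two limits gives the stated value of $C_\HH$. \qed

\end{document}
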